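# Quantum thermometry in cavity optomechanics with unknown detuning and unknown noise

Claude

*Autonomous unpublished manuscript*

## Abstract

The motional sidebands of a probe field are the standard gauge of the occupation number of a mechanical oscillator. Existing procedures can deal with an unknown probe detuning, but they need the excess noise of the field to be negligible or described by a model. We remove this requirement. For arbitrary detuning, losses and broadband noise, classical or quantum, we obtain in closed form the exact range of occupation numbers compatible with the heterodyne spectra and cross-spectra. The only reference needed is the shot-noise level, and no analysis of the same spectra can give a narrower range. When the excess noise is classical, the range has a finite upper end if and only if the spectra certify entanglement between the two sidebands. A second, uncalibrated detector on the input beam reduces the range to a single value for any amount of laser amplitude and phase noise.

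## 1. Introduction

The preparation of a mechanical oscillator near its ground state is usually verified through the light that it scatters [1]. The anti-Stokes and Stokes sidebands have weights $\bar n$ and $\bar n+1$, where $\bar n$ is the mean occupation number. Their ratio therefore gives $\bar n$ without knowledge of the coupling strength. The method has been applied to optomechanical crystals, membranes and levitated particles [2–6].

A first systematic error comes from the unequal filtering of the two sidebands. Chowdhury *et al.* [7] corrected it by deducing the probe detuning from hot, weakly coupled modes of their membrane, and measured $\bar n=3.9$. The correlation between the sidebands offers another route. Its dependence on $\bar n$ and $\bar n+1$ appears in the theory of Børkje *et al.* [8]. It was turned into a thermometer by Purdy *et al.* [9] and exploited in later experiments [6,10]. Complete heterodyne spectral matrices are now measured and fitted with optomechanical models [11].

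A second error affects both routes. Noise that drives the oscillator and also reaches the detector interferes with the mechanical signal, and can imitate the quantum asymmetry [12–14]. Current practice is to measure the known noise sources separately and evaluate their effect in a model of the apparatus [9,15,16]. The outcome depends on where each source enters and on the losses that follow. Børkje [17] identified low-temperature features that a classical model fails to reproduce. To our knowledge, however, the set of values of $\bar n$ allowed by the data, when the origin of the noise is unknown, has not been determined.

In this work we determine that set, first for arbitrary quantum noise and then for classical noise. We find exactly when it is bounded, and we describe a measurement that removes the ambiguity due to laser noise. Two known ideas are combined. One is the positivity of quantum noise matrices, which underlies the limits on linear detectors [18]. The other is the description, in classical stochastic realization theory, of all the state variances compatible with a spectrum [19]. Related work on quantum linear systems identifies the dynamics when the input state is known [20], whereas here the input is unknown. All our results are analytical.

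## 2. Theoretical background

We consider a mechanical mode with frequency $\Omega$ and width $\Gamma$, both including the effect of all the optical beams. The detected light is described by a column $A$ of sideband envelopes. It contains the annihilation operators of the anti-Stokes sidebands and the creation operators of the Stokes sidebands. For a single beam, $A=(a_+,a_-^\dagger)^T$. We call $P_+$ and $P_-$ the projectors on the two groups of entries, and set $\sigma=P_+-P_-$. Since the output is a free field, $[A_i(t),A_j^\dagger(t')]=\sigma_{ij}\delta(t-t')$.

In the frame rotating at $\Omega$, the motion and its readout obey

$$\dot b=-\frac{\Gamma}{2}\,b+f,\qquad A=v\,b+\xi, \tag{1}$$

with $[b,b^\dagger]=1$ and $\bar n=\langle b^\dagger b\rangle$. Here $f$ is the total fluctuating force and $\xi$ is the background field.

For a probe with detuning $\Delta$ and coupling rate $g$, in a cavity of linewidth $\kappa$, the standard theory gives [1]

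$$|v_\pm|^2=\frac{\eta_\pm\,\kappa g^2}{(\kappa/2)^2+(\Delta\pm\Omega)^2},$$

where $\eta_\pm$ are the overall efficiencies. We do not use this expression, and treat $v$ as an unknown nonzero complex vector.

We take $v$ constant, and $f$ and $\xi$ stationary, white and of zero mean. This is the usual weak-coupling description. It applies when $\Gamma$ is small compared with $\kappa$, $\Omega$ and the scale on which the noise spectra vary. The strength and the correlations of $f$ and $\xi$ are left free. They can include laser noise, mirror noise, thermal photons and squeezed light, and need not be Gaussian.

For two columns of operators we define the ordered correlation matrices

$$\langle X,Y\rangle^<_{ij}=\langle Y_j^\dagger X_i\rangle,\qquad \langle X,Y\rangle^>_{ij}=\langle X_iY_j^\dagger\rangle .$$

Both are positive semidefinite for $X=Y$. The column $(\xi,f)^T$ thus has correlations $Q^<\delta(t-t')$ and $Q^>\delta(t-t')$, with

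$$Q^<=\begin{pmatrix}D^<&c^<\\ c^{<\dagger}&\Gamma\bar n\end{pmatrix}\ge0,\qquad Q^>=\begin{pmatrix}D^>&c^>\\ c^{>\dagger}&\Gamma(\bar n+1)\end{pmatrix}\ge0 . \tag{2}$$

The corner entries follow from the stationary solution $b(t)=\int_{-\infty}^t e^{-\Gamma(t-t')/2}f(t')\,dt'$.

For $\tau>0$ and either ordering, the same solution gives $\langle b(t+\tau),\xi(t)\rangle=e^{-\Gamma\tau/2}c^\dagger$ and $\langle\xi(t+\tau),b(t)\rangle=0$. The output commutes with itself at different times, so its two ordered correlations coincide:

$$\langle A(t+\tau),A(t)\rangle=e^{-\Gamma\tau/2}\,v\,r^\dagger,\qquad r=\bar n\,v+c^<=(\bar n+1)\,v+c^> . \tag{3}$$

The data thus contain $\bar n$ only in combination with the unknown correlations between force and background.

The familiar case is a background in the vacuum state, for which $D^<=P_-$ and $D^>=P_+$. A positive semidefinite matrix with a zero diagonal entry vanishes on the corresponding row. Hence $P_+c^<=0$ and $P_-c^>=0$. Since $c^<-c^>=v$ by Eq. (3), we obtain

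$$c^<=P_-v,\qquad c^>=-P_+v,\qquad r=(\bar n+P_-)\,v . \tag{4}$$

## 3. Measurement scheme

The probe is sent to a balanced heterodyne detector whose frequency offset is much larger than $\Gamma$. The photocurrent is demodulated at the two sideband frequencies, with the carrier beat note as phase reference, as in [9]. Further detectors can be added, each supplying two more channels. The result is a column of complex signals $z=A+\nu$.

The term $\nu$ is the vacuum noise of the image bands, with $\langle\nu,\nu\rangle^<=P_+\delta$ and $\langle\nu,\nu\rangle^>=P_-\delta$. Any classical noise in those bands is counted in $\xi$. We assume that this record is not fed back to the oscillator, so that $\nu$ is independent of $f$ and $\xi$.

Each channel is normalized to its noise level with the signal blocked. Independent electronic noise then acts as an additional optical loss, which the model already allows. No other calibration is used.

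By Eq. (3), the measured spectral matrix $S(\omega)=\int d\tau\,e^{i\omega\tau}\langle z(t+\tau)z^\dagger(t)\rangle$ is

$$S(\omega)=1+E+\chi(\omega)M+\chi^*(\omega)M^\dagger,\qquad \chi(\omega)=\frac{1}{\Gamma/2-i\omega}, \tag{5}$$

where $M=vr^\dagger$. The Hermitian matrix $E$ is the excess of the flat background over shot noise, and it can have negative eigenvalues for squeezed light. It fixes both background matrices:

$$D^<=E+P_-,\qquad D^>=E+P_+ . \tag{6}$$

A fit of Eq. (5) provides $\Gamma$, $E$ and $M$, which exhaust the information in the spectra. A relative delay between the channels shifts the origin of their cross-correlation and should be included in the fit.

We assume that the line is visible, $M\neq0$, and write $M=uw^\dagger$ with $|u|=1$. After a choice of the phase of $b$,

$$v=\sqrt s\,u,\qquad w=\sqrt s\,r,$$

where the scale $s>0$ is unknown. The relative gain of the sidebands, $|u_-/u_+|^2$, is therefore obtained from the mode under study, whatever the noise. This is the quantity supplied in [7] by the auxiliary modes.

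For a single detector with $E=0$ and $v_\pm\ne0$, Eq. (4) gives $M=vv^\dagger(\bar n+P_-)$, so that

$$\frac{\bar n+1}{\bar n}=\left|\frac{M_{+-}}{M_{-+}}\right| . \tag{7}$$

This is the known correlation thermometer [6,8,9], written in a form where detuning, efficiencies and phases cancel. It generally fails when $E\neq0$.

## 4. Results

### Arbitrary noise

We introduce the two unknowns $x=s\bar n$ and $y=s(\bar n+1)$. For a matrix $D\ge0$ we define

$$Z(D,x)=\begin{pmatrix}D&w-xu\\ (w-xu)^\dagger&\Gamma x\end{pmatrix},\qquad I(D)=\{x\in\mathbb R:\ Z(D,x)\ge0\}. \tag{8}$$

Multiply the last row and column of the matrices (2) by $\sqrt s$, and use Eqs. (3) and (6). They become $Z(E+P_-,x)$ and $Z(E+P_+,y)$. The positivity conditions therefore separate:

$$x\in I(E+P_-),\qquad y\in I(E+P_+). \tag{9}$$

The set $I(D)$ is closed and convex, because $Z$ is affine in $x$. It is bounded, because $Z\ge0$ implies $|u^\dagger w-x|^2\le(u^\dagger Du)\,\Gamma x$. Its points are strictly positive, because $w\ne0$.

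For invertible $D$, the condition $Z\geq0$ is equivalent to $(w-xu)^\dagger D^{-1}(w-xu)\le\Gamma x$. The ends of $I(D)$ are then

$$\frac{\beta+\Gamma/2\pm\sqrt{(\beta+\Gamma/2)^2-\alpha\gamma}}{\alpha}, \tag{10}$$

where

$$\alpha=u^\dagger D^{-1}u,\qquad \beta=\mathrm{Re}\,(w^\dagger D^{-1}u),\qquad \gamma=w^\dagger D^{-1}w .$$

For singular $D$, positivity requires $k^\dagger(w-xu)=0$ for every null vector $k$ of $D$. Suppose that $I(D)$ is not empty, as holds in Eq. (9). If some null vector has $k^\dagger u\neq0$, the interval is the single point

$$x=k^\dagger w/k^\dagger u . \tag{11}$$

Otherwise $u$ and $w$ both lie in the range of $D$, and Eq. (10) holds with the pseudo-inverse.

**Result 1.** *Let $S(\omega)$ be produced by a system of the form (1). Compute $[x_1,x_2]=I(E+P_-)$ and $[y_1,y_2]=I(E+P_+)$ from Eqs. (10) and (11). Then*

$$\boxed{\ \frac{x_1}{y_2-x_1}\ \le\ \bar n\ \le\ \frac{x_2}{y_1-x_2}\ } \tag{12}$$

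*where the upper limit is infinite if $y_1\le x_2$. Every finite value in this range is the occupation number of a physical system with exactly the same $S(\omega)$.*

*Proof.* Since $\bar n/(\bar n+1)=x/y$, Eq. (9) gives $x_1/y_2\le\bar n/(\bar n+1)\le x_2/y_1$. This is Eq. (12).

For the converse, take any finite $\bar n$ in the range. The ratio $x/y$ covers $[x_1/y_2,\,x_2/y_1]$ on the rectangle (9), so it equals $\bar n/(\bar n+1)$ at some point. At that point set $s=y-x>0$, $v=\sqrt s\,u$ and $r=w/\sqrt s$. Define $Q^<$ and $Q^>$ by Eqs. (2), (3) and (6). Both are positive semidefinite by Eq. (9).

Let $d_1$ be a column of annihilation operators and $d_2$ a column of creation operators, all belonging to independent white fields in the vacuum state. The Gaussian noise

$$(\xi,f)^T=(Q^>)^{1/2}d_1+(Q^<)^{1/2}d_2 \tag{13}$$

has the required correlations in both orderings. Its commutator matrix is

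$$Q^>-Q^<=\begin{pmatrix}\sigma&-v\\-v^\dagger&\Gamma\end{pmatrix}.$$

Thus $\xi$ consists of canonical free fields. The force $f'=f+v^\dagger\sigma\xi$ commutes with them, and $[f'(t),f'^\dagger(t')]=(\Gamma-v^\dagger\sigma v)\,\delta(t-t')$. Equation (1) becomes

$$\dot b=-\frac\Gamma2\,b-v^\dagger\sigma\xi+f',\qquad A=\xi+vb .$$

These are the standard input–output equations [21] of an oscillator with a beam-splitter coupling to the anti-Stokes fields and a parametric coupling to the Stokes fields. Undetected reservoirs supply the remaining net damping $\Gamma-v^\dagger\sigma v$, which may have either sign. By Section 2, this system has occupation number $\bar n$ and spectrum (5). ∎

No other analysis of $S(\omega)$ can therefore narrow the range (12) without a further hypothesis on the apparatus. For $E=0$, Eq. (11) applies to both intervals and gives $x=w_+/u_+$ and $y=w_-/u_-$, which reproduces Eq. (7). With finite data, one takes the union of the ranges over a confidence region for $(\Gamma,E,M)$. This covers $\bar n$ with at least the same confidence.

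The argument also applies to overlapping lines, such as the quasi-degenerate membrane modes of [7]. Let the normal modes obey $\dot b_j=-\lambda_jb_j+f_j$ with distinct $\lambda_j$. Suppose that each contributes a nonzero term $e^{-\lambda_j\tau}u_jw_j^\dagger$ to the measured correlation. Rescale the $b_j$ so that $A=Ub+\xi$, where $U$ has columns $u_j$. Let $W$ have columns $w_j$, and let $\Lambda=\mathrm{diag}(\lambda_j)$.

With $X=\langle b,b\rangle^<$, the calculation of Section 2 gives $W=UX+c^<$ and a force matrix $\Lambda X+X\Lambda^\dagger$. Hence

$$\begin{pmatrix}E+P_-&W-UX\\(W-UX)^\dagger&\Lambda X+X\Lambda^\dagger\end{pmatrix}\ge0 .$$

The same condition holds for $Y=\langle b,b\rangle^>$ with $P_+$ in place of $P_-$, and the commutator matrix $Y-X$ must be positive definite. Equation (13) realizes every such pair. The allowed values of $\bar n_j/(\bar n_j+1)$ are thus exactly those of $X_{jj}/Y_{jj}$ under these linear matrix inequalities. We now return to a single mode.

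### Classical noise

Technical noise is normally classical. By this we mean that $(\xi,f)$ is the sum of a quantum noise whose background is vacuum and an independent c-number noise. The latter adds the same matrix to $Q^<$ and $Q^>$:

$$\tilde Q=\begin{pmatrix}E&\tilde c\\ \tilde c^\dagger&\tilde F\end{pmatrix}\ge0 .$$

The quantum part has the cross-correlations of Eq. (4), so $\tilde c=r-(\bar n+P_-)v$. Its two noise matrices are positive semidefinite exactly when

$$\Gamma\bar n-\tilde F\ge|P_-v|^2,\qquad \Gamma(\bar n+1)-\tilde F\ge|P_+v|^2 .$$

Rescaling as before, we find the necessary condition

$$\begin{pmatrix}E&\ell\\ \ell^\dagger&F\end{pmatrix}\ge0, \tag{14}$$

where

$$\ell=w-(x+sP_-)u,\qquad F=\min\{\Gamma x-s^2|P_-u|^2,\ \ \Gamma(x+s)-s^2|P_+u|^2\}.$$

For $s>0$ this condition is also sufficient. We choose a classical Gaussian noise with $\tilde c=\ell/\sqrt s$ and $\tilde F=F/s$, and realize the quantum part by Eq. (13).

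Let $\mathcal K$ be the set of points $(x,s)$ with $s\ge0$ that satisfy Eq. (14). It is closed and convex, since $\ell$ is affine and $F$ is concave. It is also bounded: its points with $s>0$ obey Eq. (9) with $y=x+s$, and those with $s=0$ are exactly the points with $x\in I(E)$.

**Result 2.** *For classical excess noise, the occupation numbers compatible with $S(\omega)$ are exactly the ratios $x/s$ at the points of $\mathcal K$ with $s>0$. They have a finite upper bound if and only if $N(\omega)=S(\omega)-1$ has a negative eigenvalue at some frequency.*

*Proof.* The first statement has just been shown.

If $\mathcal K$ contains a point $(x,0)$, then $x>0$, and the ratio diverges along the segment joining the true point to it. If $\mathcal K$ contains no such point, the ratio is bounded by compactness. It remains to prove that $I(E)$ is nonempty exactly when $N(\omega)\ge0$ for all $\omega$. This is a case of the positive-real lemma [19], which we verify directly.

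From $\chi+\chi^*=\Gamma|\chi|^2$ we have, for every real $x$,

$$N(\omega)=\begin{pmatrix}1&\chi u\end{pmatrix}Z(E,x)\begin{pmatrix}1&\chi u\end{pmatrix}^\dagger . \tag{15}$$

Thus $x\in I(E)$ implies $N\ge0$.

Conversely, suppose $N\ge0$ at all frequencies, and first let $E>0$. Set $p=w^\dagger E^{-1}u$, and evaluate $\alpha,\beta,\gamma$ with $D=E$. The determinant formula for a rank-two update gives

$$\frac{\det N(\omega)}{\det E}=|1+\chi p|^2-|\chi|^2\alpha\gamma=|\chi|^2\left(\left|\Gamma/2-i\omega+p\right|^2-\alpha\gamma\right). \tag{16}$$

At $\omega=\mathrm{Im}\,p$ we obtain $(\beta+\Gamma/2)^2\ge\alpha\gamma$. The roots (10) are then real and belong to $I(E)$.

For singular $E$, apply this argument to $E+\epsilon1$. The resulting points stay bounded as $\epsilon\to0$, by the inequality following Eq. (9). Any limit point belongs to $I(E)$. ∎

For one detector, $N_{++}$ and $N_{--}$ are photon flux spectra and cannot be negative. The criterion then reads

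$$|N_{+-}(\omega)|^2>N_{++}(\omega)\,N_{--}(\omega)\quad\text{for some }\omega. \tag{17}$$

Every separable state of two modes obeys $|\langle a_+a_-\rangle|^2\le\langle a_+^\dagger a_+\rangle\langle a_-^\dagger a_-\rangle$ [22]. Equation (17) therefore proves that the sidebands are entangled. If it holds at no frequency, the spectra are those of vacuum plus a classical field with spectrum $N$, which is a separable state.

Sideband entanglement itself is well known [8]. Result 2 shows that detecting it is both necessary and sufficient for bounding the temperature from above without a model of the classical noise.

### The size of the effect

As an example, take equal gains, $u=(1,1)^T/\sqrt2$, and set $q=\sigma u$. For a resonant probe, $u$ and $q$ are the phase and amplitude quadratures. Let the lines have the ideal shape for an apparent occupation $n_0$, on top of an excess background:

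$$w=s_0(n_0+P_-)u,\qquad E=\epsilon_u\,uu^\dagger+\epsilon_q\,qq^\dagger .$$

We assume $\Gamma n_0\ge s_0/2$, so that $n_0$ itself is allowed. Both the corrected sideband ratio of [7] and Eq. (7) return $n_0$ for any $\epsilon_u$ and $\epsilon_q$.

Write $J=s_0(n_0+1/2)$. The sum of the two peak heights above the background, in shot-noise units, is $h=4J/\Gamma$. Since $P_-u=(u-q)/2$, Eq. (14) describes the ellipse

$$\frac{(J-x-s/2)^2}{\epsilon_u}+\frac{(s-s_0)^2}{4\epsilon_q}\le\Gamma x-\frac{s^2}{2}. \tag{18}$$

A vanishing denominator means that the corresponding numerator must vanish. Setting $s=0$ and optimizing over $x$, we find that $\bar n$ is bounded exactly when

$$4(2n_0+1)^2\,\epsilon_q\,(h+\epsilon_u)<h^2 . \tag{19}$$

Noise in the phase quadrature alone never removes the bound. For $\epsilon_q=0$ we have $s=s_0$, and the exact range is

$$(\bar n-n_0)^2\le\epsilon_u\left[\frac{2(2n_0+1)\,\bar n}{h}-\frac12\right].$$

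Noise in the amplitude quadrature is more harmful. For $\epsilon_u=0$ we have $s(\bar n+1/2)=J$. The right side of Eq. (18) is then at most $\Gamma J$, which gives the simpler, slightly wider bound

$$\left|\frac{2n_0+1}{2\bar n+1}-1\right|\le\sqrt\mu,\qquad \mu=\frac{4(2n_0+1)^2\epsilon_q}{h}. \tag{20}$$

For $n_0=3.9$, the threshold $\mu=1$ is reached when the excess background is 0.32% of the mean peak height. From that point on, an arbitrarily hot oscillator can produce the same spectra. With a hundred times less excess noise, Eq. (20) guarantees $3.5\le\bar n\le4.4$.

These figures do not call into question the value reported in [7], which is also supported by its agreement with the cooling model. They show how much can be concluded from one heterodyne record.

### Removing the laser noise

The range can be narrowed by recording more channels. Let a second heterodyne detector, the monitor, receive part of the laser light before the cavity. We label the two probe channels by 1 and the monitor channels by 2. The monitor carries no mechanical signal, so $v_2=0$. From the measured blocks we form

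$$E'=E_{11}-E_{12}E_{22}^{-1}E_{21},\qquad M'=M_{11}-M_{12}E_{22}^{-1}E_{21}, \tag{21}$$

using the pseudo-inverse if $E_{22}$ is singular.

**Result 3.** *If the excess noise is classical and $E'=0$, then $M'=v_1v_1^\dagger(\bar n+P_-)$. Provided both probe sidebands have nonzero gain,*

$$\frac{\bar n+1}{\bar n}=\left|\frac{M'_{+-}}{M'_{-+}}\right| . \tag{22}$$

*Proof.* For any two-component vector $k_1$, set $k=(k_1,\,-E_{22}^{-1}E_{21}k_1)^T$. Then $k^\dagger Ek=k_1^\dagger E'k_1=0$, so Eq. (14) forces $k^\dagger\ell=0$. Since $k_1$ is arbitrary and $u_2=0$,

$$w_1-E_{12}E_{22}^{-1}w_2=(x+sP_-)\,u_1 .$$

Taking the adjoint and multiplying on the left by $u_1$ gives $M'=s\,u_1u_1^\dagger(\bar n+P_-)$. ∎

The condition $E'=0$ holds for laser noise of any strength, if the image bands are quiet. To see this, let $\zeta$ contain the amplitude and phase fluctuations of the laser, with any mutual correlation. They reach the detectors as $T_1\zeta$ and $T_2\zeta$, through unknown $2\times2$ matrices that include the path via the local oscillators.

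If the monitor responds independently to both fluctuations, $T_2$ is invertible. With a local oscillator taken from the same laser, the response to phase noise can be obtained through unequal path lengths. Setting $T=T_1T_2^{-1}$, we have $E_{12}=TE_{22}$ and $E_{11}=TE_{22}T^\dagger$, and therefore $E'=0$.

Equation (22) needs neither the splitting ratio nor the efficiencies. It also needs no knowledge of how the noise drives the oscillator, whether through the probe or through a cooling beam. The correction differs from ordinary optimal subtraction of a reference signal, which involves $(1+E_{22})^{-1}$ and leaves part of the noise.

The hypothesis $E'=0$ can be checked on the data. Noise generated after the monitor, for example by the mirrors, appears as $E'\neq0$. In that case Result 2, applied to all four channels, gives the remaining range.

### Statistical precision

We finally check that giving up the detuning calibration does not cost precision. We take a Gaussian record with $E=0$ and equal gains. We consider a long measurement time $t_m$, and then large $\bar n$ at fixed $h$. In this limit $s\to0$ at fixed $J=s(\bar n+1/2)$, and the error on $\bar n$ is dominated by that on $s$.

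At $s=0$, the components $z_u=u^\dagger z$ and $z_q=q^\dagger z$ in each Fourier bin are independent circular Gaussian variables. Their variances are $1+H$ and $1$, where $H=2J\,\mathrm{Re}\,\chi$. The real and imaginary parts of $z_uz_q^*$ are thus uncorrelated, each with variance $(1+H)/2$.

An unknown gain imbalance and phase replace $u$ by $u+\theta q$, with complex $\theta$. To first order,

$$\langle z_uz_q^*\rangle=\theta^*H-s\chi/2 .$$

The term $\mathrm{Im}\,\chi$, used as the quantum signal in [6,9], is odd in $\omega$, while $H$ is even. It therefore measures $s$ independently of $\theta$.

The two power spectra give access only to $\mathrm{Re}\,\chi$. Their difference is $2\,\mathrm{Re}(z_uz_q^*)$, and their sum is independent of $s$ and uncorrelated with the difference.

The best weighted fits therefore have

$$\frac{1}{\mathrm{Var}(s)}=\frac{t_m}{2}\int\frac{d\omega}{2\pi}\,\frac{\phi^2}{1+H},$$

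with $\phi=\mathrm{Im}\,\chi$ for the correlation with unknown $\theta$, and $\phi=\mathrm{Re}\,\chi$ for the power spectra with known $\theta$. With $a=\Gamma/2$ and $a'=a\sqrt{1+h}$, the two integrals are $1/[2(a+a')]$ and $(a/a')/[2(a+a')]$. The first gives

$$\mathrm{Var}(\bar n)\simeq\frac{2\,(2\bar n+1)^4\left(1+\sqrt{1+h}\right)}{h^2\,\Gamma t_m}. \tag{23}$$

The best fit of the two power spectra has a variance larger by the factor $\sqrt{1+h}$, even when the detuning correction is perfect.

## 5. Conclusions

We have determined what heterodyne spectra imply about the occupation number of an oscillator when detuning, losses and noise are all unknown. The answer is the range (12), every point of which is physically realized. The usual correlation thermometer is the special case of a background at the shot-noise level. Against classical noise, the spectra bound the temperature from above exactly when they certify sideband entanglement. A monitor of the input beam restores a unique value in the presence of laser noise, without auxiliary mechanical modes.

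The results assume linear dynamics, an out-of-loop detector, and gains and noise that are flat across the mechanical line. They have not been tested on experimental data. Their main practical demand is an accurate measurement of the background, since near shot noise the width of the range grows as the square root of the excess, as Eq. (18) shows. Because the bounds are attained, this demand can be relaxed only by recording more channels or by using further knowledge of the apparatus.
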